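# The parametric h-principle for maps with prescribed Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $M$ and $N$ be closed oriented $n$-manifolds, $\sigma$ a volume form on $N$, and $\mu$ an $n$-form on $M$. Coffey gave a family of degenerate forms on $S^2$, at least one of which violates the parametric $h$-principle for maps $f\colon S^2\to S^2$ with $f^*\sigma=\mu$. He left open the case of transversally vanishing forms and the case of higher dimensions.

We show that for maps from any closed oriented surface to $S^2$ the parametric $h$-principle fails for *every* form that has a formal solution. In every dimension $n\ge3$, on the other hand, it *holds* for all sign-changing forms with transverse zeros. Dimension two is exceptional for every target, and the transversality hypothesis cannot be dropped.

## 1 Introduction

Let $M$ and $N$ be closed oriented $n$-manifolds, with a volume form $\sigma$ on $N$ and an $n$-form $\mu$ on $M$. We study the space $\mathcal M_\mu$ of smooth maps $f\colon M\to N$ with
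$$f^*\sigma=\mu .$$
Arnold asked when such a map exists, and Gromov and Eliashberg [GE73] constructed solutions under topological hypotheses. Our subject is the homotopy type of $\mathcal M_\mu$.

**What would a parametric $h$-principle say?** A *formal solution* is a bundle map $\Phi\colon TM\to TN$ with $\Phi^*\sigma=\mu$, covering a map $f$ of the degree dictated by $\int\mu$. Formal solutions make up a space $\mathcal{BM}_\mu$, which is accessible to algebraic topology. The **parametric $h$-principle** is the assertion that
$$i\colon\mathcal M_\mu\to\mathcal{BM}_\mu,\qquad f\mapsto(f,df),$$
is a weak homotopy equivalence. The one earlier result we know on this question is negative.

**Theorem 1.1. (Coffey [Cof05, Theorem 2.6])** *Let $M=N=S^2$ and $\int\sigma=1$. Let $\mu_\kappa$, $0<\kappa\le1$, be forms which equal $y^{2q+1}dy\wedge d\theta$ near the equator, vanish nowhere else, and give the hemispheres areas $\pm\kappa$. Then the parametric $h$-principle for $C^q$ maps, with formal solutions taken to be sections of $q$-jets, fails for at least one $\mu_\kappa$.*

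Coffey compares $\kappa=1$ with $\kappa<1$, and his argument does not say which case fails. He suggests that the principle might hold for transverse forms [Cof05, Remark 2.4], and asks about higher dimensions [Cof05, Remark 5.11].

The closest positive result has no volume constraint. Following [El70], Eliashberg and Mishachev [EM11] proved a parametric $h$-principle for maps whose only singularities are folds along a prescribed hypersurface. It applies when $n\ge3$, or $n=2$ and the target is open, and it excludes certain "taut" components. Solutions of $f^*\sigma=\mu$ can have worse singularities than folds, and they obey a global constraint: the average number of preimages of a point is determined by $\int|\mu|$.

That constraint decides the question. Maps of bounded area from a surface to $S^2$ cannot carry all the homology of the mapping space, so the principle fails for every form, including the transverse ones and each of the $\mu_\kappa$. In dimension at least three we prove a parametric version of Hopf's theorem on the degree, which shows that the constraint has no effect on homotopy type. The principle then holds for all transverse forms.

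## 2 Statement of results

**Notation 2.1.** *$M$ and $N$ are closed, connected, oriented manifolds of dimension $n\ge2$. We take $\int_N\sigma=1$ and $\int_M\mu=d\in\mathbb Z$. Formal solutions are smooth bundle maps covering maps of degree $d$. Spaces of smooth maps have the $C^\infty$ topology. We call $\mu$ **transverse** if it is transverse to the zero section and its zero set $\gamma$ is nonempty.*

Transverse forms are open and dense among the sign-changing forms with a given integral.

**Theorem 2.2. (The principle holds in higher dimensions)** *If $n\ge3$ and $\mu$ is transverse, then $i\colon\mathcal M_\mu\to\mathcal{BM}_\mu$ is a weak homotopy equivalence.*

**Theorem 2.3. (The principle always fails for maps to $S^2$)** *Let $N=S^2$ and let $\mu$ be any form on the surface $M$. For every path component $\mathcal C$ of $\mathcal{BM}_\mu$, the restriction*
$$H^*(\mathcal C;\mathbb F_2)\to H^*(i^{-1}\mathcal C;\mathbb F_2)$$
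*has nonzero kernel in infinitely many degrees. The same holds for continuous $\mu$ and $C^q$ maps, $q\ge1$, whether formal solutions are continuous bundle maps or sections of $q$-jets as in [Cof05].*

**Proposition 2.4. (The hypotheses of Theorem 2.2 are needed)**

1. *If $N$ is a surface of genus $h\ge1$, there is a transverse form on the surface of genus $2h$ for which one path component of $\mathcal{BM}_\mu$ contains infinitely many path components of $\mathcal M_\mu$.*
2. *If $n\ge3$, then for every $N$ there is a smooth sign-changing form on $S^n$ for which $i$ is not a weak homotopy equivalence.*

**Corollary 2.5.** *The parametric $h$-principle for maps to $N$ holds for all domains and all transverse forms if and only if $\dim N\neq2$.*

We do not decide which individual forms satisfy the principle when $N$ is a surface of positive genus. Nor do we treat the higher-dimensional analogues of the degenerate forms $\mu_\kappa$.

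### 2.1 Strategy

For Theorem 2.2, section 3 replaces the equation by an open condition on numbers of preimages. The use of Moser's lemma in the range for this purpose follows [Cof05]. Section 4 proves an $h$-principle for maps with prescribed numbers of preimages over finitely many points. Section 5 shows that when $n\ge3$ the freedom to choose these points cancels the effect of the prescription.

Theorem 2.3 is proved in section 6 and Proposition 2.4 in section 7. Both are independent of sections 3–5. Two elementary lemmas are postponed to the Appendix.

#### 2.1.1 Conventions

*Equivalence* means weak homotopy equivalence. In sections 3–5 the form $\mu$ is transverse, and families are parametrized by a closed disc $P$. We use the **covering lemma**: a map is an equivalence if it is one over every finite intersection of members of an open cover of its target. This follows from [Gra75, 16.24] by induction and compactness.

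## 3 Construction of the model space $\mathcal S_a$

Let $H_1,\dots,H_r$ be the components of $M\setminus\gamma$, called *chambers*, and let $\epsilon_i$ be the sign of $\mu$ on $H_i$. Put
$$\mathbb A=\Big\{v\in\mathbb R^r:\sum\epsilon_iv_i=d\Big\},\qquad a=\Big(\int_{H_i}|\mu|\Big)_i\in\mathbb A .$$
For a component $\gamma_j$ of $\gamma$, let $e_j\in\mathbb R^r$ be the sum of the basis vectors of the two adjacent chambers. Since $M$ is connected, the $e_j$ span $\mathbb A-a$. Write $\omega\sim\mu$ if $\omega$ is $\mu$ times a smooth positive function.

**Definition 3.1. (Model spaces)**

1. *$\mathcal S$ is the space of maps of degree $d$ with $f^*\sigma\sim\mu$. The space $\mathcal B$ of bundle maps is defined in the same way.*
2. *For $f\in\mathcal S$ let $V(f)=(\int_{H_i}|f^*\sigma|)_i\in\mathbb A$, and let $\mathcal V=V^{-1}(a)$.*
3. *A **type** is a point of $\mathbb A\cap\mathbb Z^r_{\ge0}$. The type of a regular value $z$ of $f\in\mathcal S$ is $m_f(z)=(\#f^{-1}(z)\cap H_i)_i$.*
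4. *$\mathcal S_a$ consists of those $f\in\mathcal S$ for which $a$ is interior, in $\mathbb A$, to the convex hull of the types of the regular values of $f$.*

The set $\mathcal S_a$ is open in $\mathcal S$, and $V(f)=\int_Nm_f\,\sigma$. Rescaling shows that $\mathcal{BM}_\mu\to\mathcal B$ is an equivalence. We will prove that for $n\ge3$ so is every inclusion in
$$\mathcal M_\mu\to\mathcal V\leftarrow\mathcal V\cap\mathcal S_a\to\mathcal S_a\to\mathcal S\to\mathcal B .\tag{3.1}$$
This implies Theorem 2.2. The present section treats the first three.

The determinant has vanishing differential at matrices of corank at least two. So elements of $\mathcal S$ and $\mathcal B$ have rank $n-1$ along $\gamma$. A **fold point** of $f\in\mathcal S$ is a point at which $f|_\gamma$ is an immersion.

If $f$ is any smooth map close to $\mathcal S$, the zero set of $f^*\sigma$ is a graph over $\gamma$. Precomposing with a cut-off translation in a collar gives a map $Rf\in\mathcal S$. This **straightening** depends smoothly on $f$ and is the identity on $\mathcal S$.

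### 3.1 Applying Moser in the domain and in the range

**Lemma 3.2.** *$\mathcal M_\mu$ is a deformation retract of $\mathcal V$.*

**Proof.** This is the Moser theorem of Cardona and Miranda [CM19] with parameters. For $f\in\mathcal V$ the form $\omega=f^*\sigma-\mu$ vanishes on $\gamma$ and has integral zero on each chamber. Integration in the normal direction gives a primitive near $\gamma$ which vanishes at the points of $\gamma$. After cutting it off, the remaining error has compact support and integral zero in each chamber, so it has a compactly supported primitive there. Thus $\omega=d\beta$, where $\beta$ vanishes at the points of $\gamma$ and depends linearly and continuously on $\omega$.

Since $\mu_t=\mu+t\omega\sim\mu$, the equation $\iota_{X_t}\mu_t=-\beta$ has a smooth solution. Its flow satisfies $\psi_t^*\mu_t=\mu$, and $f\circ\psi_t$ is the required retraction. □

**Lemma 3.3.** *$\mathcal V\cap\mathcal S_a\to\mathcal S_a$ is an equivalence.*

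**Proof.** We first choose, continuously in $f\in\mathcal S_a$, a volume form $\nu_f$ of total volume one with $\int m_f\,\nu_f=a$. The condition is convex, so it is enough to do this near a given $f_0$. Take finitely many small discs of regular values of $f_0$ whose types have $a$ in the interior of their convex hull. Let $\nu_l\ge0$ be forms of mass one supported in them. For small $\eta>0$ we can take $\nu_f=\eta\sigma+(1-\eta)\sum c_l(f)\nu_l$, with suitable continuous convex weights $c_l$.

Moser's lemma gives diffeomorphisms $\psi_{f,t}$ of $N$ with $\psi_{f,0}=\mathrm{id}$ and $\psi_{f,t}^*\sigma=(1-t)\sigma+t\nu_f$. Then $\psi_{f,t}\circ f\in\mathcal S_a$ and
$$V(\psi_{f,t}\circ f)=(1-t)V(f)+ta .$$
This homotopy preserves $\mathcal V\cap\mathcal S_a$ and ends in it. □

### 3.2 Removing maps with too few types

**Proposition 3.4.** *If $n\ge3$, then $\mathcal V\cap\mathcal S_a\to\mathcal V$ is an equivalence.*

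Since $\mathcal S_a$ is open, it suffices to move any family in $\mathcal V$ into $\mathcal S_a$ by an arbitrarily small homotopy in $\mathcal V$. The next two lemmas do this.

Orient $\gamma$ as the boundary of the positive chambers. By Stokes' theorem, the derivative of $V\circ R$ at $f\in\mathcal S$ along a variation $\xi$ is
$$\sum_j\Big(\int_{\gamma_j}\sigma(\xi,df,\dots,df)\Big)e_j .\tag{3.2}$$
The $j$-th coefficient vanishes for all $\xi$ exactly when $\gamma_j$ has no fold point.

**Lemma 3.5. (Creating folds)** *If $n\ge3$, any family in $\mathcal V$ can be moved by an arbitrarily small homotopy in $\mathcal V$ so that each member has a fold point on each $\gamma_j$.*

**Proof.** Having a fold point is an open condition, so we may treat one $\gamma_j$ at a time. Suppose $f_0\in\mathcal V$ has none on $\gamma_j$.

*A normal form.* The map $f_0|_{\gamma_j}$ has constant rank $n-2$. Let the circle $C$ be a component of one of its fibres. By the constant rank theorem and the connectedness of $C$, a neighborhood of $C$ in $\gamma_j$ is submersed into a single submanifold of codimension two. Write this submanifold as $\{w=0\}$ in coordinates $(w,x')\in\mathbb C\times\mathbb R^{n-2}$ in which $\sigma$ is standard.

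Near $C$ there are then coordinates $(t,\theta,x')$, with $\gamma_j=\{t=0\}$, in which $f_0=(tv,x')$ for a complex function $v$. The Jacobian is $t\det(v,\partial_\theta v)+O(t^2)$, so $\det(v,\partial_\theta v)\ne0$ along $C$. Using $t|v|$ and $\arg v$ as new coordinates, we get
$$f_0(t,\vartheta,x')=(te^{i\vartheta},x'),$$
where $\vartheta$ runs over a finite cover of $\mathbb R/2\pi\mathbb Z$.

*The second variation.* Let $\chi(t)$ be a cutoff equal to $1$ near $0$. For $h(\vartheta,x')$ with compact support put $\xi_h=(ie^{i\vartheta}h\chi,0)$. The Jacobian of $f_0+c\,\xi_h$ is $t+c\,h_\vartheta\chi+c^2h^2\chi\chi'$. Integrating its positive part gives, for small $c$,
$$V(R(f_0+c\,\xi_h))=a+\frac{c^2}2\Big(\int(h_\vartheta^2-h^2)\,d\vartheta\,dx'\Big)e_j .$$
The integral is positive for $h=\eta(x')\cos2\vartheta$ and negative for $h=\eta(x')$. Put $l=\dim P+2$. As $n\ge3$, we can choose $l$ functions of each kind, all with disjoint supports.

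For $f\in\mathcal V$ near $f_0$ and small $c\in\mathbb R^{2l}$, let $f^c=R(f+\sum c_\alpha\xi_{h_\alpha})$. Only two chambers are affected, so $V(f^c)=a+A_f(c)e_j$, with $A_f(0)=0$. By the Morse lemma with parameters, for $f$ in a neighborhood $W$ of $f_0$ there are coordinates $(b^+,b^-)\in\mathbb R^l\times\mathbb R^l$ near $c=0$, depending continuously on $f$, in which
$$A_f=\mathrm{const}+|b^+|^2-|b^-|^2 .$$
By (3.2), $f^c$ has a fold point on $\gamma_j$ whenever $(b^+,b^-)\ne0$.

*The homotopy.* Suppose $f_p\in W$ for $p$ in a closed set $P'\subset P$, and let $\beta^\pm(p)$ be the coordinates of $c=0$. A map to $S^{l-1}$ from a closed subset of a separable metric space of dimension at most $l-1$ extends over that space [HW41, Theorem VI 4]. So $\beta^\pm/|\beta^\pm|$ extends from the slice $s=0$ to a map $u^\pm$ on
$$(P'\times[0,1])\setminus\{(p,0):\beta^\pm(p)=0\}.$$
For small $s$, the formula $b^\pm(p,s)=(|\beta^\pm(p)|^2+s)^{1/2}u^\pm(p,s)$ defines a continuous homotopy along which $A_f=0$. It lies in $\mathcal V$, and it has fold points on $\gamma_j$ for $s>0$. Replacing $s$ by $s\rho(p)$, for a bump function $\rho$ supported in the interior of $P'$, extends it over $P$.

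The parameters without a fold point form a compact set. Cover it by finitely many such sets $\{\rho>0\}$ and apply the homotopies in turn. We take each so small that the later sets $P'$ still map into their neighborhoods $W$. □

**Lemma 3.6.** *A family in $\mathcal V$ with fold points on each $\gamma_j$ can be moved into $\mathcal S_a$ by an arbitrarily small homotopy in $\mathcal V$.*

**Proof.** By (3.2) and a partition of unity, the family extends to a family $f_{p,b}$, for $b$ in a small ball of $\mathbb A-a$, such that $\partial_bV(Rf_{p,b})$ is the identity at $b=0$. Approximate it by a generic family $f'_{p,b}$, smooth in all variables, and join the two by short geodesics. Along this homotopy, solve $V\circ R=a$ for $b$ by the implicit function theorem. This moves the given family within $\mathcal V$ to one consisting of maps $Rf'_{p,b}$.

By multijet transversality we may assume that no $Rf'_{p,b}$ has two distinct fold points at whose common image the two branches of the image of $\gamma$ have contact of infinite order. Indeed, the codimension of contact of order $k$ tends to infinity with $k$.

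Let $f$ be such a map and $D\subset\gamma_j$ a small open disc of fold points. The non-fold points of $\gamma$ have an image of $(n-1)$-dimensional measure zero, by the area formula. The other fold branches meet $f(D)$ in null sets, since a density point would be a point of infinite contact. So some $x\in D$ is the only critical point over $f(x)$. The types on the two sides of $f(D)$ near $f(x)$ differ by $e_j$.

Hence the types of $f$ affinely span $\mathbb A$. Each occurs on an open set, and $a$ is their $\sigma$-average. So $a$ is interior to their convex hull. □

## 4 Maps with marked values satisfy an $h$-principle

**Definition 4.1. (Markings)** *A **marking** is a finite set $F\subset N$ with a type $m(z)$ for each $z\in F$.*

1. *$\mathcal S(F)$ is the open set of $f\in\mathcal S$ for which each $z\in F$ is a regular value of type $m(z)$.*
2. *$\mathcal B(F)$ is the set of $(f,\Phi)\in\mathcal B$ such that, for each $z\in F$, the set $f^{-1}(z)$ misses $\gamma$ and has $m_i(z)$ points in $H_i$, and $\Phi=df$ at these points.*

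**Proposition 4.2.** *For $n\ge2$ and every marking $F$, the inclusion $\mathcal S(F)\to\mathcal B(F)$ is an equivalence. In particular so is $\mathcal S\to\mathcal B$.*

The proof occupies this section. Let $(f_p,\Phi_p)$ be a family in $\mathcal B(F)$ which lies in $\mathcal S(F)$ for $p$ near $\partial P$. We must deform it into $\mathcal S(F)$, keeping it in $\mathcal S(F)$ over $\partial P$.

We will reduce this to a linear differential equation along a line field. The equation becomes solvable once $\gamma$ has been isotoped so that short orbits meet both of its sides. Changing a map one direction at a time is a familiar device in this subject; see [Gro86, Part 2].

### 4.1 Reduction to a collar

After precomposing with isotopies supported away from $\gamma$, we may assume that $f_p^{-1}(F)$ does not depend on $p$. Linear interpolation makes $\Phi=df$ on small discs around these points. Choose a collar $U=\gamma\times[-4,4]$ missing the discs, with coordinate $y$ and with $\mu\sim y\,\mathrm{vol}$. Put $U_c=\{|y|\le c\}$.

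Remove from $M$ the interiors of the discs and of $U_{1/2}$. Every component of what remains meets $\partial U_{1/2}$. So the relative parametric $h$-principle for immersions of open manifolds [EM02] applies there, with target $N\setminus F$. We may therefore assume that $\Phi=df$ outside $U_{1/2}$.

Call a triple $(f,\Psi,\tau)$ **admissible** if:

- $(f,\Psi)$ is a bundle map satisfying the conditions of $\mathcal B(F)$ outside $U_3$, and $f(U)$ misses $F$;
- $\tau$ is a hyperplane field on $U$ on which $\Psi$ is injective.

Our family is admissible if we take $\tau=(\ker\Phi)^\perp$ along $\gamma$ and extend it over $U$.

*It suffices to make the deformation through admissible triples.* Given such a deformation, choose positive functions $u$, continuously in the parameters, with $u\mu=\Psi^*\sigma$ outside $U_{7/2}$ and at all parameters in $\partial(P\times[0,1])$. Now alter $\Psi$ on $\tau^\perp$ by a multiple of the normal to $\Psi(\tau)$. The determinant is a nonconstant affine function of that multiple, so exactly one choice gives $\Psi^*\sigma=u\mu$. The result is a deformation in $\mathcal B(F)$, unchanged over $\partial(P\times[0,1])$.

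The relation "$df$ is injective on $\tau$" is open and ample. Indeed, each principal slice is empty, everything, or the complement of an affine subspace of codimension two. By Gromov's convex integration theorem, in its relative form with parameters ([Gro86, §2.4], [EM02, Chapter 18]), we may assume that $\Psi=df$ everywhere, with $f$ unchanged outside $U_{3/4}$ and over $\partial P$. Write $f_p^*\sigma=J\,\mathrm{vol}$ on $U$. Then $J/y>0$ where $|y|\ge1$.

Finally we perturb the family so that it is smooth in $p$ and every $f_p|_U$ has finite fibres. To see that this is possible, write $f_p$ locally as $(x',t)\mapsto(x',\varphi(x',t))$. At a point which is not isolated in its fibre, all $t$-derivatives of $\varphi$ vanish. This has infinite codimension, so a generic family avoids it. Straightening near $\partial P$ keeps the perturbation in $\mathcal S(F)$ there.

### 4.2 Linearizing the Jacobian

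The line bundle $E=f^*TN/df(\tau)$ on $P\times U$ need not be orientable. The objects $L$, $K$ and $\phi$ below are defined after a local choice of orientation of $E$, and change sign with it. The expressions $K\phi$ and $f^\phi$ do not depend on the choice.

**Lemma 4.3.** *There are $\delta>0$ and a smooth family $K$ of nowhere zero vector fields on $U$ with the following properties.*

1. *Each smooth $\phi$ supported in $\operatorname{int}U_3$ with $|\phi|<\delta$ determines maps $f_p^\phi$, continuously in $\phi$, with $f_p^0=f_p$. The triple $(f^\phi,df^\phi,\tau)$ is admissible.*
2. *On $U$, the form $(f^\phi)^*\sigma$ is a positive multiple of $(J+K\phi)\,\mathrm{vol}$.*
3. *$J$ does not vanish identically on any orbit segment of $K$.*

**Proof.** Let $\mathbf f(p,x)=(p,f_p(x))$. This map has finite fibres on $P\times U$. So each point has a small neighborhood $O$ whose frontier misses the fibre through that point. Choose a function $\beta\ge0$ on $P\times N$ which is positive at the image of the point and zero near $\mathbf f(\partial O)$. Choose also a vector field on $N$ which is transverse to $df(\tau)$ along $O$.

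By compactness we obtain finitely many such triples $(O_l,\beta_l,L_l)$ for which the sets $O_l\cap\{\beta_l\circ\mathbf f>0\}$ cover $P\times U$. For each $(p,x)$ define a vector field on $N$ by
$$L_{p,x}=\sum_{l:\,(p,x)\in O_l}\pm\,\beta_l(p,\cdot)L_l ,$$
choosing the signs so that each $\pm L_l$ is positive in $E_{p,x}$. It is transverse to $df(\tau)$ at $f_p(x)$.

When $(p,x)$ crosses $\partial O_l$, the $l$-th term vanishes on a ball of fixed radius about $f_p(x)$. So on such a ball $L_{p,x}$ is smooth in $p$ and locally independent of $x$.

Let $f_p^\phi(x)$ be the image of $f_p(x)$ under the flow of $L_{p,x}$ for time $\phi(p,x)$. For small $\delta$ this is a smooth map, and it sends $U$ into $N\setminus F$. Its differential is $df+L\otimes d\phi$ followed by the differential of the flow. It is therefore injective on $\tau$, and
$$\det(df+L\otimes d\phi)=J+K\phi,\qquad K=\operatorname{adj}(df)L .$$
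We have $K\ne0$ because $df(\tau)$ and $L$ span $TN$. Finally $df(K)=JL$, so $f_p$ would be constant on an orbit segment where $J\equiv0$. □

### 4.3 Solving the linear equation

Let $Q=(\partial P\times[0,1])\cup(P\times\{1\})$. We will find an isotopy $g_t$ supported in $U_2$, and a family $\phi_{p,t}$ as in Lemma 4.3, such that
$$J+K\phi_{p,t}\ \text{ is a positive multiple of }\ y_t:=y\circ g_t\quad\text{for all }(p,t)\in Q.\tag{4.1}$$
This will finish the proof. First deform through $f_p^{s\phi_{p,0}}$, $0\le s\le1$, which stays in $\mathcal S(F)$ over $\partial P$ by convexity. Then deform through $f_p^{\phi_{p,t}}\circ g_t^{-1}$, carrying $\tau$ along by $g_t$. These maps are admissible, and they lie in $\mathcal S(F)$ over $Q$.

**Averaging.** Write $x\cdot s$ for the flow of $K$. For small $\varepsilon$ put $I_x=\{x\cdot s:|s|<\varepsilon\}$ and
$$\phi^0(x)=\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}\int_0^sJ(x\cdot s')\,ds'\,ds .$$
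Then $J+K\phi^0$ is the mean of $J$ over $I_x$, and $|\phi^0|\le\varepsilon\sup|J|$. Fix a cutoff $\chi$, equal to $1$ near $U_1$ and supported in $U_2$, and put $J'=J+K(\chi\phi^0)$. As $\varepsilon\to0$ we have $J'\to J$ uniformly. So we may assume $J'/y>0$ where $|y|\ge1$.

Suppose $x\in U_2$, and that $p\in\partial P$ or $|y(x)|\ge1$. Then, for either sign,
$$\pm J'(p,x)\ge0\quad\Longrightarrow\quad I_x\text{ meets }\{\pm y>0\}.\tag{4.2}$$
This is clear if $|y(x)|\ge1$. Otherwise $J'$ is the mean of $J$ over $I_x$, and $J$ has the sign of $y$ and is not identically zero on $I_x$. By compactness, the intersection in (4.2) always contains an orbit segment of some fixed duration $\varepsilon'<\varepsilon$.

**The isotopy.** We need the following lemma, proved in 8.1.

**Lemma 4.4.** *There are finitely many disjoint, arbitrarily small closed balls in $\operatorname{int}U$, coloured $0$, $+$ and $-$, such that for every $p$ each orbit segment of duration $\varepsilon'$ in $U_3$ meets a ball of each colour.*

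Small disjoint balls do not obstruct paths, since $n\ge2$. So there is an isotopy $g_t$, supported in $U_2$, which fixes the $0$-balls pointwise and carries every $\pm$-ball contained in $U_{3/2}$ into $\{\pm y>0\}$. For all $(p,t)\in Q$ and $x\in U_2$ we then have
$$\pm J'(p,x)\ge0\quad\Longrightarrow\quad I_x\text{ meets }\{\pm y_t>0\}.\tag{4.3}$$
In the cases covered by (4.2), use the $0$-balls. In the remaining case $t=1$ and $x\in U_1$, and we use the $\pm$-balls.

**Moving mass along orbits.** Regard $K$ as a vector field on $P\times[0,1]\times U$. Around each point $w$ of $Q\times U_2$ take a thin flow box whose plaques have duration $2\varepsilon$, and a small neighborhood $O$ of $w$ in it. Put $C_0=1+\sup|J'|$ and $e=J'-cy_t$, with $c>0$ small.

On $O$ write $e=e^+-e^-$, with $e^\pm\ge0$ smooth and $|e|+e^++e^-\le4C_0$. Do this so that $e^-=0$ if $J'(w)>0$, and $e^+=0$ if $J'(w)<0$. Whenever $e^\pm$ is needed, (4.3) provides a function $b^\pm\ge0$ on the box, supported in $\{\pm y_t>0\}$ and away from the ends of the plaques, with $\int b^\pm y_t\,ds=\pm1$ on each plaque.

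Take finitely many bump functions $\rho_l\ge0$ supported in such sets $O_l$, with $\sum\rho_l\le1$ everywhere and $\sum\rho_l=1$ near $Q\times U_2$. Integrating along plaques, define
$$u_l=c_l\rho_l+b_l^+\int\rho_le_l^+\,ds+b_l^-\int\rho_le_l^-\,ds\ \ge\ c_l\rho_l .$$
The function $u_ly_t-\rho_lJ'$ has integral zero on every plaque. So it equals $K\phi_l$, where $\phi_l$ has compact support in the box and $|\phi_l|\le4C_0\int\rho_l\,ds$.

All plaques through a given point lie in one orbit segment of duration $4\varepsilon$. Hence $\sum|\phi_l|\le16C_0\varepsilon$. Since $C_0$ stays bounded as $\varepsilon\to0$, the sum $\phi=\chi\phi^0+\sum\phi_l$ satisfies $|\phi|<\delta$ for small $\varepsilon$. Finally
$$J+K\phi=\Big(1-\sum\rho_l\Big)J'+\Big(\sum u_l\Big)y_t .$$
Over $Q$ the first term is supported outside $U_2$, where $y_t=y$ and $J'/y>0$. This proves (4.1), and with it Proposition 4.2. □

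## 5 For $n\ge3$ the inclusion $\mathcal S_a\to\mathcal S$ is an equivalence

### 5.1 Cubes of markings

A $k$-cube of spaces is **$j$-cartesian** if the map from its initial vertex to the homotopy limit of the other vertices is $j$-connected. For $j=0$ this means surjective on $\pi_0$. The term **$j$-cocartesian** is defined dually. We use three results of Goodwillie [Go92, 1.6, 1.18, 2.3, 2.6].

- **(C1)** Regard a map of cubes $\mathcal X\to\mathcal Y$ as a cube of one higher dimension. It is $j$-cartesian if all its cubes of homotopy fibres are. It is also $j$-cartesian if $\mathcal X$ is $j$-cartesian and $\mathcal Y$ is $(j+1)$-cartesian. If both it and $\mathcal Y$ are $j$-cartesian, so is $\mathcal X$.
- **(C2)** A $k$-cube whose 2-faces are homotopy pushouts and whose edges are $(n-1)$-connected is $(1+k(n-2))$-cartesian.
- **(C3)** If every face of positive dimension of a $k$-cube is $0$-cartesian, the cube is $(k-1)$-cocartesian.

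The result (C2) applies to the cube obtained by filling in $k$ disjoint finite sets of punctures in an $n$-manifold, and to the frame bundles of that cube.

**Proposition 5.1.** *Let $n\ge3$ and let $F$ be a marking with $k\ge1$ points. The cube of spaces $\mathcal B(F')$, $F'\subset F$, is $0$-cartesian.*

**Proof.** Suppose first that $F=\{z\}$. By Hopf's theorem [Ep66, Theorem 4.1], when $n\ge3$ a map of degree $d$ is homotopic to one for which $z$ is a regular value with exactly $|d|$ preimages. Create cancelling pairs of preimages until the numbers of each sign are those of $m(z)$, and isotope them into the prescribed chambers. Carry $\Phi$ along by parallel transport. Since $GL_n^+$ is connected, we can then arrange that $\Phi=df$ at these points. So $\pi_0\mathcal B(F)\to\pi_0\mathcal B$ is onto.

Now let $k\ge2$. A point of the homotopy limit is a map of a $(k-1)$-simplex into $\mathcal B$ which sends the facet indexed by $z$ into $\mathcal B(\{z\})$. Facets are contractible, so we may number the preimages of each $z$. It thus suffices to treat the spaces with numbered preimages. We do this by four applications of (C1).

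*Forgetting $\Phi$.* Let $X(F')$ be the space of maps of degree $d$ which are transverse to $F'$, with numbered preimages in the prescribed chambers and of the corresponding signs. Forgetting $\Phi$ is a Serre fibration over $X(F')$. The cube of fibres is obtained from one space by prescribing values of $\Phi$ on $k$ disjoint finite sets. Evaluation on the union of these sets is a fibration, so this cube is homotopy cartesian. It remains to treat $X$.

*Configurations.* By isotopy extension, $X(F')$ fibres over the space $C(F')$ of configurations of preimages, framed by $df$. To see that the cube $C$ is $0$-cartesian, forget the points one at a time. Forgetting a point over $z$ has as its fibre a frame bundle of a punctured chamber if $z\in F'$, and a point otherwise. So the cube of fibres is a map from a $(k-1)$-cube as in (C2) to the cube of points, and is $0$-cartesian.

*Small discs.* Fix a point of $C(F)$. Choose disjoint small discs $D_x$ around its points, with embeddings onto small discs about the corresponding points of $F$ which realize the given frames. Up to natural equivalence, the fibre of $X(F')\to C(F')$ is the following space. It consists of the continuous maps which equal these embeddings on the discs belonging to $F'$, and send the rest of $M$ into $N\setminus F'$. The degree condition may be dropped, since it is automatic for $F'\neq\emptyset$ and $k\ge2$.

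Restrict these maps to all the discs. This is a fibration onto a product of cubes, one for each $D_x$. If $x$ lies over $z$, the factor is a point when $z\in F'$, and is equivalent to $N\setminus F'$ otherwise. It is thus a map from the cube of points to a $(k-1)$-cube which is $1$-cartesian by (C2). So it is $0$-cartesian.

*The complement of the discs.* The remaining fibres are the spaces of maps
$$M\setminus\bigcup\operatorname{int}D_x\longrightarrow N\setminus F'$$
with fixed boundary values. By (C2) the cube $N\setminus F'$ is $(1+k(n-2))$-cartesian, and
$$1+k(n-2)\ge2n-3\ge n .$$
The domain has dimension $n$, so by obstruction theory this last cube is $0$-cartesian. □

### 5.2 A parametric Hopf theorem

For a type $m$, let $\mathcal S[m]$ be the open set of $f\in\mathcal S$ having some regular value of type $m$.

**Proposition 5.2.** *Let $n\ge3$, and let $W$ be a union of sets of the form $\mathcal S(F)$. For every type $m$, the inclusion $W\cap\mathcal S[m]\to W$ is an equivalence.*

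**Proof.** A nonempty finite intersection of sets $\mathcal S(F)$ is again such a set. By the covering lemma we may therefore take $W=\mathcal S(F_0)$. Let $Y\subset N\setminus F_0$ be finite, and give all its points type $m$.

By Propositions 4.2 and 5.1, the cube $\mathcal S(F')$, $F'\subset F$, is $0$-cartesian for every nonempty marking $F$. By the last assertion of (C1) and induction, so is each of its faces of positive dimension. Hence (C3) applies to the cube $\mathcal S(F_0\cup Y')$, $Y'\subset Y$.

A union of open sets is equivalent to the homotopy colimit of their intersections. So
$$\bigcup_{z\in Y}\mathcal S(F_0\cup\{z\})\longrightarrow\mathcal S(F_0)$$
is $(|Y|-1)$-connected. As $Y$ grows, the open sets on the left exhaust $\mathcal S(F_0)\cap\mathcal S[m]$. □

**Proof of Theorem 2.2.** The polyhedron $\mathbb A\cap\mathbb R^r_{\ge0}$ has integral vertices and integral edge directions, and $a$ is interior to it. So there is a finite set $T$ of types with $a$ in the interior of its convex hull. Put $\mathcal S[T]=\bigcap_{m\in T}\mathcal S[m]$, which is contained in $\mathcal S_a$.

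Both $\mathcal S$ and $\mathcal S_a$ are unions of sets $\mathcal S(F)$, and intersecting with $\mathcal S[m]$ preserves this property. Repeated use of Proposition 5.2 shows that $\mathcal S[T]\to\mathcal S$ and $\mathcal S[T]\to\mathcal S_a$ are equivalences. Hence so is $\mathcal S_a\to\mathcal S$. Together with Lemmas 3.2 and 3.3 and Propositions 3.4 and 4.2, this accounts for every arrow in (3.1). □

## 6 Obstruction classes for maps to $S^2$

In this section $M$ is a surface of genus $g$ and $N=S^2$. By Moser's lemma we may take $\sigma$ invariant under rotations. Cohomology has coefficients in $\mathbb F_2$, and is Čech cohomology on compact parameter spaces.

We construct classes $u_2,u_3,\dots$ on $\operatorname{Map}(M,S^2)$. All products of distinct $u_i$ are nonzero on the formal solutions, while long products vanish on maps of bounded area. Bounding area from below by means of cup products is an idea of Gromov, developed by Guth [Gu09] for spaces of cycles.

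### 6.1 Construction of the classes

An embedding $M\subset\mathbb R^3$ gives a collapse map $S^3\to\Sigma(M_+)$. Composing it with the suspension of $f$ and stabilizing defines
$$\theta\colon\operatorname{Map}(M,S^2)\to QS^0=\Omega^\infty S^\infty .$$
This map is additive in the following sense. Suppose several families equal the base point outside fixed subsurfaces with disjoint interiors. Their superposition factors through a wedge, so $\theta$ takes it, up to homotopy, to the loop sum of their images.

The Pontryagin ring $H_*(Q_0S^0)$ is polynomial. Its generators include the classes
$$x_i=Q^{2^{i-1}}\cdots Q^2Q^1[1]*[-2^i]$$
of degree $2^i-1$, and these come from $H_*(\Omega_0^2S^2)$ [CLM76, I.4 and III.3]. For $i\ge2$, let $u_i$ be a cohomology class which kills decomposables and has $u_i(x_i)=1$. It is primitive. Extend it to all components of $QS^0$ by translation, and write $u_i$ also for its pullback by $\theta$.

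**Lemma 6.1.** *Every product of distinct $u_i$ is nonzero on every path component of $\mathcal{BM}_\mu$.*

**Proof.** The group of smooth maps $M\to SO(3)$ acts on formal solutions by pointwise postcomposition. This is so for each of the notions of formal solution in Theorem 2.3. Using the identity component of the group, make the base map $f$ of a given formal solution constant, equal to the base point, on a disc.

The maps $M\to SO(3)$ supported in this disc form a connected group, equivalent to $\Omega^2SO(3)\simeq\Omega^2_0S^2$. By additivity, $\theta$ restricts on the orbit to a translate of the stabilization $\Omega^2_0S^2\to Q_0S^0$.

On $\Omega_0^2S^2$ the $u_i$ are nonzero primitive classes of distinct degrees. The iterated coproduct of $u_{i_1}\cdots u_{i_k}$ has the nonzero component $u_{i_1}\otimes\dots\otimes u_{i_k}$. So the product is nonzero. □

**Definition 6.2. (Neck families)** *A family $f_p\colon M\to S^2$ is a **neck family** if there are finitely many disjoint annuli $S^1\times[0,1]\subset M$ such that $f_p$ is independent of $p$ outside their interiors, and on each annulus depends only on $p$ and the second coordinate.*

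**Lemma 6.3.** *Every $u_i$ vanishes on every neck family.*

**Proof.** On each annulus we have a family of paths with fixed endpoints. Concatenate with fixed paths to and from the base point. This deforms the family to the superposition of a fixed map and of families of based loops, each supported on one annulus.

For one annulus, the resulting map $\Omega S^2\to QS^0$ is an H-map, by additivity. So it pulls $u_i$ back to a primitive class. The ring $H_*(\Omega S^2)$ is generated in degree one, so this class is zero. Additivity and primitivity finish the proof. □

### 6.2 Bounded area kills long products

**Proposition 6.4.** *For all $A$ and $g$ there is a $k$ such that every product of $k$ of the classes $u_i$ vanishes on every compact family of $C^1$ maps $M\to S^2$ of area at most $A$.*

We use the following standard reduction.

**Lemma 6.5.** *Let $P$ be a compact metric space and $P\to\mathbb R^D$ a continuous map. If $v_0,\dots,v_D\in H^*(P)$ vanish on every fibre, then $v_0\cdots v_D=0$.*

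**Proof.** By continuity of Čech cohomology, the $v_l$ vanish over every sufficiently small set. Cover $\mathbb R^D$ by $D+1$ open sets, each a disjoint union of small open sets. Then $v_l$ vanishes over the $l$-th of them, so the product is zero. □

**Proof of Proposition 6.4.** We pass three times to a fibre of a map to a Euclidean space whose dimension is bounded in terms of $A$ and $g$. The family will then be homotopic to a neck family, and Lemmas 6.3 and 6.5 will give the result. We may assume that the maps are smooth, vary continuously in $C^\infty$, and have area less than $A+1$.

*Fixing the conformal structure.* Add a small fixed metric to the pullback of the round metric by $f_p$. This gives a metric on $M$ whose area form $\omega_p$ has total mass at most $A+1$. The energy of $f_p$ on any set is at most twice its $\omega_p$-mass.

By Earle and Eells [EE69], the conformal structures on $M$ form a principal bundle over Teichmüller space, and the structure group is a contractible group of diffeomorphisms. The base is a Euclidean space of dimension at most $6g$. Pass to a fibre over it. After reparametrizing, which changes the family by a homotopy, all the metrics are conformal to one complex structure.

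*Fixing a grid.* By Riemann–Roch there is a nonconstant meromorphic function $\pi$ on $M$ of degree at most $g+1$. It has at most $4g$ branch values. Let $\ell$ be a large integer, to be chosen in terms of $A$ and $g$.

Divide $\mathbb C$ into $\ell$ vertical strips of equal $\pi_*\omega_p$-mass, and likewise into $\ell$ horizontal strips. The $2\ell-2$ dividing lines depend continuously on $p$. Pass to a fibre on which they are fixed.

Let $Z$ consist of the crossing points of these lines and the finite branch values. Put $\rho=\operatorname{dist}(\cdot,Z)$ and $M^*=\pi^{-1}(\mathbb C\setminus Z)$. An open square with sides parallel to the axes which misses $Z$ lies in one strip. Consequently $f_p$ has energy at most $2(A+1)/\ell$ over each disc with centre $\zeta$ and radius $\rho(\zeta)/2$.

*Smoothing.* We average as in [SU83]. For $x\in M^*$ and $0<t\le1/4$, let $f_p^t(x)\in\mathbb R^3$ be the mean of $f_p$ over the lift through $x$ of the disc with centre $\pi(x)$ and radius $t\rho(\pi(x))$. These lifts shrink as $t\to0$ or as $x$ tends to a puncture. So $f_p^t$ extends to a homotopy on $M$ starting at $f_p$.

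Put $\eta=((A+1)/\ell)^{1/2}$. By the Poincaré inequality, $f^t_p$ stays within $C\eta$ of the sphere, where $C$ is an absolute constant. Since $\rho$ is 1-Lipschitz, the Cauchy–Schwarz inequality gives $|df_p^{1/4}|\le C\eta/\rho$.

Project back to the sphere. For $\ell$ large, we may now assume that each $f_p$ is $\lambda$-Lipschitz on $M^*$ for the metric $|d\zeta|/\rho$, where $\lambda=1/(100(g+1))$.

*Fixing the thick part.* The next lemma is proved in 8.2.

**Lemma 6.6.** *There are finitely many annuli $\{r_1<|\zeta-\zeta_0|<r_2\}$, with $0\le r_1<r_2\le\infty$ and with disjoint closures, on each of which $\rho\ge0.9\,|\zeta-\zeta_0|$. The rest of $\mathbb C\setminus Z$ is covered by discs $\{|\zeta-\zeta'|<\rho(\zeta')/4\}$ whose number is bounded in terms of $|Z|$.*

Mark the centres of all lifts of these discs, and all the punctures of $M^*$. The number of marked points is bounded in terms of $A$ and $g$. Pass to a fibre on which the values of $f_p$ at these points are fixed.

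The preimages of the annuli are annuli or punctured discs. Remove from each punctured disc a smaller concentric disc, on which every $f_p$ is within $\lambda$ of its value at the puncture. We are left with disjoint closed annuli $S^1\times[0,1]$. Outside their interiors any two of the maps $f_p$ differ by at most $2\lambda$. Inside, each circle $S^1\times\{t\}$ has an image of length at most $7(g+1)\lambda=0.07$.

Fix $p_0$. By the Tietze theorem there is a map $h\colon M\to\mathbb R^3$, within $0.07$ of $f_{p_0}$, which equals $f_{p_0}(1,t)$ on each annulus. Put $h_p=h$ off the annuli. On an annulus let $h_p$ be $f_p(1,t)$ plus the affine function of $t$ which makes it agree with $h$ at both ends. Then $|h_p-f_p|<0.1$. So $h_p/|h_p|$ is a neck family homotopic to $f_p$. □

**Proof of Theorem 2.3.** Every solution has $\int|f^*\sigma|=\int|\mu|$. Take $k$ as in Proposition 6.4 for this area. Every product of $k$ distinct $u_i$ vanishes on every compact polyhedron mapped into $\mathcal M_\mu$, and hence on $\mathcal M_\mu$. By Lemma 6.1 it is nonzero on $\mathcal C$. These products occur in infinitely many degrees. □

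## 7 Two further obstructions

### 7.1 Targets of positive genus

**Proof of Proposition 2.4(1).** Choose a coordinate $\zeta$ on a disc $D'\subset N$ in which $\sigma$ is constant, with $D=\{|\zeta|<1\}$ relatively compact in $D'$. Let $M$ be the double of $N\setminus D$. Let $f\colon M\to N$ be the folding map, equal to $(1+y^2)e^{i\vartheta}$ on a collar of $\gamma$. The form $\mu=f^*\sigma$ is transverse.

On the collar put $T_s(y,\vartheta)=(y,\vartheta+2\pi s\chi(y))$, where $\chi$ is $0$ near the negative end and $1$ near the positive end. For integers $k$ this is a power of the Dehn twist, and $f_k=f\circ T_k$ lies in $\mathcal M_\mu$.

The $f_k$ are all formally homotopic. Give $N$ a metric with area form $\sigma$ which is Euclidean on $D'$. On the base use the linear homotopy in $D'$. On the fibres use, for $s$ between $0$ and $k$, the map $d(f\circ T_s)$ on the collar, $e^{2\pi is}df$ on the rest of the positive chamber, and $df$ elsewhere.

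Every $f'\in\mathcal M_\mu$ is non-surjective. Indeed, a regular value has an even number of preimages, and the average of this number is $\int|\mu|<2$.

Suppose $f'$ is homotopic to $f$, and let $F$ be a nonempty finite set missed by $f'$. The image of $\pi_1M\to\pi_1(N\setminus F)$ is free. Its rank is at most $2h$, because its first cohomology is isotropic in $H^1(M;\mathbb R)$. Its rank is at least $2h$, because it surjects onto $\pi_1N$. A surjection between free groups of the same finite rank is injective. So the kernel of this homomorphism does not depend on $F$, and it is locally constant in $f'$.

Let $c$ be the boundary element of the free group $G=\pi_1(N\setminus D)$. For $x\in G$ write $x_\pm$ for its two copies in $\pi_1M$. Up to the sign of $k$, the map $f_k$ sends $x_-$ to $x$ and $x_+$ to $c^kxc^{-k}$. Take $x$ commuting with no nontrivial power of $c$. Then $x_+^{-1}(c^kxc^{-k})_-$ lies in the kernel for $f_k$ and for no other $f_{k'}$. So the $f_k$ lie in different components of $\mathcal M_\mu$. □

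### 7.2 Forms with an isolated zero

**Proof of Proposition 2.4(2).** Let $\lambda\ge0$ be a smooth function on $S^n$, symmetric about the equator. Let it vanish exactly at the poles and on the equator, and to infinite order there. Put $\mu=\pm\lambda^n\mathrm{vol}$ on the two hemispheres. Let $x_0$ be the pole of the positive hemisphere, with coordinates centred there.

Every solution $f$ is injective near $x_0$. To see this, note that the fibre through $x_0$ is countable near $x_0$, so it misses the boundary of some small ball. Hence $f$ maps a connected neighborhood of $x_0$ properly to a small ball about $f(x_0)$. Off that fibre it is a connected covering of a punctured ball, and so has one sheet, as $n\ge3$. Injectivity follows. Since local degrees are stable and all positive, the neighborhood can be chosen uniformly in a compact family.

A family of formal solutions over $S^k$ gives nonzero vectors $\Phi_p(x)\partial_1$, for $x$ on a small sphere about $x_0$. We transport them to $T_{f_p(x_0)}N$. For genuine solutions, this section is homotopic through nonzero sections to one independent of $x$. Indeed, deform the derivative to a short secant of $f_p$, and then shrink $x$ to $x_0$. This property is invariant under formal homotopy.

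Take $k=0$ if $n$ is even, and $k=n-2$ if $n$ is odd. Then $\pi_{k+n-1}(S^{n-1})$ is infinite and $\pi_{k+n-2}(SO(n-1))$ is finite. So there is a smooth map $G\colon S^k\times S^{n-1}\to SO(n)$, trivial on $S^k\vee S^{n-1}$, whose first column is essential on $S^k\wedge S^{n-1}$. The column remains essential on the product, since the product splits after one suspension. It is constant on $S^k\times\{*\}$, so it is not homotopic to a map independent of the second variable.

Let the base map be constant. In orthonormal frames, put $\Phi_p=\lambda\,G(p,x/|x|)$ on the positive hemisphere, and let $\Phi_p$ be $\lambda$ times a fixed reflection on the negative one. This family is smooth, by the flatness of $\lambda$. It is not homotopic to a family of genuine solutions. □

**Remark 7.1.** For even $n$ this obstruction already appears on $\pi_0$. So the non-parametric $h$-principle, in the unrestricted form quoted in [Cof05, Theorem 1.1], also needs some hypothesis on the zeros of $\mu$.

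## 8 Appendix

### 8.1 Balls meeting every orbit segment

**Proof of Lemma 4.4.** The segments in question form a compact family. It is enough to show the following: if an open set $W\subset\operatorname{int}U$ meets all of them, then so do finitely many disjoint small closed balls in $W$. We then apply this three times, each time removing from $W$ the balls already chosen. What remains still meets every segment, because a segment is connected and too large to lie in one ball.

By compactness, every segment meets the interior of one compact set $C\subset W$. Take a smooth triangulation so fine that all simplices near $C$ lie in $W$. Move it by a small generic diffeomorphism.

Contact of order $j$ between a given $(n-1)$-simplex and an orbit of some $K_p$ has codimension at least $j-\dim P$ in the jets of this diffeomorphism. By jet transversality we may therefore assume that the $(n-1)$-skeleton contains no interval of any orbit. So every segment meets an open $n$-simplex contained in $W$. By compactness again, we may replace these simplices by slightly smaller closed balls inside them. □

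### 8.2 The thin annuli

**Proof of Lemma 6.6.** Let $s_1<\dots<s_l$ be the distances between distinct points of $Z$, and put $s_0=0$ and $s_{l+1}=\infty$.

For each $i$ with $s_{i+1}>1000s_i$, the relation $|\zeta-\zeta'|\le s_i$ is an equivalence relation on $Z$. Choose a point $\zeta_0$ in each class and take the annulus
$$10s_i<|\zeta-\zeta_0|<s_{i+1}/10 .$$
On its closure we have $\rho\ge0.9\,|\zeta-\zeta_0|$ and $9s_i\le\rho\le s_{i+1}/10$. So annuli with different $i$ have disjoint closures. Those with the same $i$ do too, since their centres are at least $s_{i+1}$ apart.

A point with $1000s_i<\rho<s_{i+1}/1000$ lies in one of these annuli. Every other point of $\mathbb C\setminus Z$ therefore lies in one of the sets
$$\{\zeta:\ |\zeta-\zeta_0|\le1000s_i,\ \ \rho(\zeta)\ge s_i/1000\},\qquad\zeta_0\in Z,\ 1\le i\le l .$$
There are at most $|Z|^3$ such sets, and each is covered by an absolutely bounded number of the required discs. □
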